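\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathscr L}
\newcommand{\bL}{\mathbb L}
\newcommand{\cT}{\mathscr T}
\newcommand{\cO}{\mathscr O}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\mbox{}\hfill$\blacksquare$\medskip\par}

\title{Absence of embedded eigenvalues and instability of excited states for Zakharov--Kuznetsov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in any dimension $d\geq2$, the linearization of a generalized Zakharov--Kuznetsov equation about a solitary wave has no nonzero imaginary eigenvalue. No sign, symmetry or genericity condition is required. This yields an exact count of the unstable eigenvalues. For power nonlinearities, the $L^2$-subcritical ground states are the only linearly stable solitary waves, and every excited state has a growing mode. The growth is exponential for all radial excited states, and for all nondegenerate planar ones outside finitely many orientations. For $p\leq d/(d-2)$, exponential growth implies orbital instability.
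\end{abstract}

{\small\noindent{\bf Keywords.} Zakharov--Kuznetsov equation. Excited states. Embedded eigenvalues. Orbital instability.\\[.2cm]
{\bf Math.~Subject Classification.} 35Q53, 35B35, 37K45.}

\section{Introduction}

This work deals with the generalized Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}
\partial_tu+\partial_1\big(\Delta u+f(u)\big)=0,\qquad f(u)=|u|^{p-1}u,
\end{equation}
where $u$ is real valued and $x=(x_1,y)\in\R\times\R^{d-1}$. We always assume $d\geq2$ and $1<p<\frac{d+2}{d-2}$, with no upper bound when $d=2$. Equations of this type describe ion-acoustic waves in a magnetized plasma \cite{ZK}. They conserve the mass and the energy
\[
\frac12\int_{\R^d}u^2\ud x,\qquad
\int_{\R^d}\Big(\frac{|\nabla u|^2}2-\frac{|u|^{p+1}}{p+1}\Big)\ud x .
\]
Up to scaling, a solitary wave is a solution $Q(x_1-t,y)$ with
\begin{equation}\label{eqQ}
-\Delta Q+Q=f(Q),\qquad Q\in H^1(\R^d)\setminus\{0\}.
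\end{equation}
The positive solution, called the ground state, is unique up to translations \cite{GNN,Kw}. There are also infinitely many sign-changing solutions, called excited states. Some are radial \cite{BL} and some are not \cite{BW,MPW}, and no classification is known. We ask which of these waves are stable.

For the ground state the answer is classical. It is orbitally stable if $p<1+4/d$ and unstable if $p>1+4/d$ \cite{dB}; see \cite{FHR} for the planar critical case. Finer results on the dynamics near the ground state, for particular exponents, rest on spectral conditions that are checked numerically \cite{CMPS,FHRY,HR}. Excited states are saddle points of the energy at fixed mass, and one expects them to be unstable. However, a saddle point of a Hamiltonian system can be stable. The criterion of \cite{GSS} detects instability only when the constrained Morse index is odd. The index formulas of \cite{CP,KS,LZ} explain why: a negative direction of the energy may be carried by a purely imaginary eigenvalue rather than by an unstable one. For \eqref{ZK}, such an eigenvalue would be embedded in the essential spectrum, which is the whole imaginary axis.

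Embedded eigenvalues of negative energy become unstable under suitable perturbations of the operator \cite{Gr,CPV,LZ}, but this says nothing about a given wave. For the same reason, the instability result of \cite{Cu} for excited states of nonlinear Schr\"odinger equations involves genericity assumptions. Embedded eigenvalues away from the thresholds have recently been excluded for Schr\"odinger ground states \cite{Kim}, by a reduction to radial differential equations. We are not aware of a comparable result for non radial or sign-changing waves, nor of a stability analysis of the excited states of \eqref{ZK}.

We exploit the geometry of the complexified dispersion relation of \eqref{ZK}. In this way
\begin{itemize}
\item we exclude nonzero embedded eigenvalues for \emph{every} exponentially decaying potential, so that nothing needs to be known about the wave except its decay;
\item we obtain the exact number of unstable eigenvalues, whatever the parity of the Morse index;
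\item we determine all the linearly stable solitary waves, and we prove exponential and orbital instability for large classes of excited states.
\end{itemize}

Several ingredients come from earlier work. We use the index formula of Lin and Zeng \cite{LZ}. In \cite{GRN}, for a two-state system coupled to wave fields, neutral modes are ruled out by a singularity of the symbol which is not square integrable, and an index formula then gives instability. We use the same combination. Here, though, the singularity only forces a Fourier transform to vanish on a real hypersurface, and the main task is to propagate this vanishing into the complex domain. Dividing by the symbol is customary in Rellich type theorems \cite{Ho}. Proving first that an eigenfunction decays faster than any exponential, and then that it vanishes, is the scheme of \cite{FH}. The tangency condition of Lemma~\ref{tang} is the one that governs decay rates in \cite{HS}, and the variables of Lemma~\ref{rays} are those that symmetrize the equation in \cite{GH}.

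Section~\ref{Ham} sets up the Hamiltonian framework and states the results. Embedded eigenvalues are excluded in Section~\ref{Emb}. Section~\ref{Stab} studies the eigenvalue $0$ and draws the consequences for the solitary waves. A weighted energy estimate is proved in the Appendix.

\section{Hamiltonian structure, negative directions and unstable modes}\label{Ham}

\subsection{The linearized equation and the index formula}

In the frame moving with the wave, the linearization of \eqref{ZK} about $Q$ is
\begin{equation}\label{lin}
\partial_tv=\bL v,\qquad \bL=\partial_1\cL,\qquad \cL=-\Delta+1-V,
\end{equation}
with $V=f'(Q)$. It is standard that $Q\in C^2\cap H^3$, and that $Q$ and its derivatives of order at most $2$ decay exponentially. Much of the analysis only requires that
\begin{equation}\label{hypV}
V\text{ is real, measurable and }|V(x)|\leq Ce^{-\epsilon|x|}\text{ for some }\epsilon>0 .
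\end{equation}
It therefore applies to other nonlinearities as well.

We regard $\cL$ as an operator from $H^1$ to $H^{-1}$, and $\bL$ as an operator on $H^1$ with domain $\{v:\ \partial_1\cL v\in H^1\}$. Since $\partial_1$ is injective on $H^{-1}$, we have $\Ker(\bL)=\Ker(\cL)$. We denote by
\begin{itemize}
\item $n(\cL)$ the number of negative eigenvalues of $\cL$, and $m$ the dimension of $\Ker(\cL)$;
\item $G=\bigcup_{k\geq1}\Ker(\bL^k)$ the generalized kernel of $\bL$;
\item $k_0$ the largest dimension of a subspace of $G/\Ker(\cL)$ on which $\langle\cL v,v\rangle\leq0$;
\item $N_u$ the number of eigenvalues of $\bL$ with positive real part, with algebraic multiplicity.
\end{itemize}
The form $\langle\cL v,v\rangle$ is bounded on $H^1$, has finite index and nullity, and is coercive on the positive spectral subspace of $\cL$. The operator $\partial_1$ is anti-self-dual from $H^{-1}$ to $H^1$. Under these conditions, by \cite{LZ}, $\bL$ generates a group on $H^1$ which preserves the form, and
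\begin{equation}\label{LZ}
N_u+2k_i+k_0=n(\cL).
\end{equation}
Here $k_i$ is the total number of nonpositive directions of the form on the generalized eigenspaces of the eigenvalues $i\mu$, $\mu>0$.

Equation \eqref{eqQ} is invariant under all rotations, whereas \eqref{ZK} is not. Rotating the profile amounts to replacing $\partial_1$ by $e\cdot\nabla$ in \eqref{lin}, for a unit vector $e$. We call $e$ the \emph{direction of propagation}.

\subsection{Modes generated by the symmetries}

Let $V=f'(Q)$. The kernel of $\cL$ contains $\cT=\mathrm{Span}\{\partial_1Q,\dots,\partial_dQ\}$ and the functions $x_j\partial_kQ-x_k\partial_jQ$. We say that $Q$ is \emph{nondegenerate} if all these functions together span the kernel. The function $\Lambda Q=\frac{Q}{p-1}+\frac12x\cdot\nabla Q$ satisfies
\begin{equation}\label{scal}
\cL\Lambda Q=-Q,\qquad \bL\Lambda Q=-\partial_1Q,\qquad
\langle\cL\Lambda Q,\Lambda Q\rangle=\Big(\frac d4-\frac1{p-1}\Big)\|Q\|_{L^2}^2 .
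\end{equation}
We say that $Q$ is \emph{regular} if there is no other Jordan chain, that is, if $G=\Ker(\cL)\oplus\R\Lambda Q$. We say that $Q$ is \emph{linearly stable} if every solution $e^{t\bL}v$, $v\in H^1$, stays at bounded $H^1$ distance from $\cT$ for $t\geq0$. The orbit $\cO$ consists of the images of $Q$ under the translations of $x$ and the orthogonal transformations of $y$.

\subsection{Statement of the results}

\begin{theo}[Absence of embedded eigenvalues]\label{T1}
Assume \eqref{hypV} and let $\mu\in\R\setminus\{0\}$. If $v\in L^2(\R^d;\C)$ satisfies $\partial_1\cL v=i\mu v$ in the sense of distributions, then $v=0$.
\end{theo}

\begin{theo}[Count of the unstable eigenvalues]\label{T2}
Assume \eqref{hypV}. Then $N_u=n(\cL)-k_0$. Moreover, for all but finitely many directions of propagation,
\[
N_u\geq n(\cL)-\frac{m(m-1)}2 .
\]
\end{theo}

\begin{theo}[Classification of the linearly stable waves]\label{T3}
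A solution $Q$ of \eqref{eqQ} is linearly stable if and only if it has constant sign and $p<1+4/d$. If $Q$ changes sign, then $n(\cL)\geq2$ and one of the following holds:
\begin{itemize}
\item[i)] $Q$ is regular, and $N_u=n(\cL)-1$ if $p\leq1+4/d$, while $N_u=n(\cL)$ if $p>1+4/d$;
\item[ii)] $Q$ is not regular, and \eqref{lin} has a solution, polynomial in $t$, whose distance to $\cT$ grows at least linearly.
\end{itemize}
\end{theo}

\begin{theo}[Exponential instability of excited states]\label{T4}
Let $Q$ be a sign-changing solution of \eqref{eqQ}.
\begin{itemize}
\item[i)] If $Q$ is radial, degenerate or not, then $N_u\geq1$. If $Q$ is radial and nondegenerate, then it is regular.
\item[ii)] If $d=2$ and $Q$ is nondegenerate, then $Q$ is regular, and hence $N_u\geq1$, for all but finitely many directions of propagation.
\end{itemize}
\end{theo}

\begin{theo}[Orbital instability]\label{T5}
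Let $d=2$, or $d\geq3$ and $p\leq\frac d{d-2}$. Let $Q$ solve \eqref{eqQ}, with $N_u\geq1$. There exist $\chi\in C_c^\infty(\R^d)$ and $\epsilon_0,C>0$ such that, for all small $\delta>0$, no distributional solution $u\in C([0,C|\ln\delta|];H^1)$ of \eqref{ZK} with $u(0)=Q+\delta\chi$ stays within $H^1$ distance $\epsilon_0$ of $\cO$.
\end{theo}

\begin{rmk}
The non radial solutions of \cite{MPW} consist of many distant bumps, each of which contributes a negative direction. Those shown to be nondegenerate in \cite{AMW} have $m\leq d(d+1)/2$. When there are enough bumps, Theorem~\ref{T2} shows that they are exponentially unstable for all but finitely many directions.
\end{rmk}

\begin{rmk}
We do not prove that $N_u\geq1$ for every non radial excited state and every direction. It remains conceivable that additional Jordan chains at $0$ absorb the whole Morse index. For such a wave we only obtain the polynomial growth of Theorem~\ref{T3}-ii), and its nonlinear stability is left open.
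\end{rmk}

\section{Spectral analysis on the imaginary axis}\label{Emb}

For $z=(z_1,z')\in\C\times\C^{d-1}$ we set $z\cdot z=\sum z_j^2$ and $\tilde h(z)=\int e^{z\cdot x}h(x)\ud x$. The tube over $\Omega\subset\R^d$ is $T(\Omega)=\{z:\ \re z\in\Omega\}$, and $B_R$ is the open ball of radius $R$ centered at $0$. We use the Paley--Wiener theorem in the following form \cite[Ch.~III, Th.~2.3]{SW}. If $\Omega$ is open and convex, $\Phi$ is holomorphic in $T(\Omega)$ and $\sup_{a\in\Omega}\|\Phi(a+i\,\cdot)\|_{L^2}<\infty$, then $\Phi=\tilde h$, where $e^{a\cdot x}h\in L^2$ for all $a\in\Omega$.

\subsection{Division by the symbol}

Let $v$ and $\mu\neq0$ be as in Theorem~\ref{T1}, and set $g=Vv$. The set
\[
K=\{a\in\R^d:\ e^{a\cdot x}v\in L^2\}
\]
is convex and contains $0$. Let $\Omega=K+B_\epsilon$. When $a$ ranges over a compact subset of $\Omega$, the function $e^{a\cdot x+c|x|}g$ stays bounded in $L^2$ for some $c>0$. In particular, $\tilde g$ is holomorphic in $T(\Omega)$. For $a\in K$, the equation gives $\tilde v=\Phi$ almost everywhere on $a+i\R^d$, where
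\begin{equation}\label{Phi}
\Phi(z)=-\frac{z_1\,\tilde g(z)}{P(z)},\qquad P(z)=z_1(z\cdot z-1)-i\mu .
\end{equation}
The set $\Sigma=\{P=0\}$ contains no real point, and no point with $z_1=0$. If $z_1\neq0$ and $\nabla P(z)=0$, then $z'=0$ and $3z_1^2=1$, so that $z$ is real. Hence $\nabla P\neq0$ on $\Sigma$, which is a smooth complex hypersurface. Let $Z$ be the set of the points of $\Sigma\cap T(\Omega)$ near which $\Phi$ has no holomorphic extension.

\begin{lemma}\label{poles}
The set $Z$ is open and closed in $\Sigma\cap T(\Omega)$. It meets neither $i\R^d$ nor $T(\mathrm{int}\,K)$.
\end{lemma}

\Proof
A point of $\Sigma\cap T(\Omega)$ lies outside $Z$ exactly when $\tilde g$ vanishes identically on $\Sigma$ near this point. The first claim thus follows from the identity theorem on $\Sigma$. In $T(\mathrm{int}\,K)$, the function $\Phi=\tilde v$ is holomorphic.

Next, $P(i\xi)=-i(\xi_1(1+|\xi|^2)+\mu)$ has a nonzero derivative with respect to $\xi_1$. Near a point of $\Sigma\cap i\R^d$, the set $\Sigma$ is therefore a graph $z_1=r(z')$, and $r(z')$ is imaginary when $z'$ is. A simple pole is not square integrable, while $\Phi(i\,\cdot)\in L^2$. Hence the holomorphic function $\tilde g(r(z'),z')$ vanishes for imaginary $z'$, and so it vanishes identically.
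\QED

\begin{lemma}\label{ext}
Let $D\subset\Omega$ be a compact convex set containing $0$. If $Z\cap T(D)=\emptyset$, then $D\subset\mathrm{int}\,K$.
\end{lemma}

\Proof
Write $D_\delta=D+B_\delta$, and fix $\delta>0$ such that $\overline{D_{4\delta}}\subset\Omega$. Choose $N$ such that
\[
|z\cdot z-1|\geq\max(2,2|\mu|/\delta)\qquad\text{when }\re z\in D_{4\delta},\ |\im z|>N .
\]
For such $z$, if $|z_1|\geq\delta$, then $|P(z)|\geq|z_1|$ and
\begin{equation}\label{b1}
|\Phi(z)|\leq|\tilde g(z)|.
\end{equation}
To handle small $z_1$, let $U=\{z':\ (0,\re z')\in D_{2\delta},\ |\im z'|>N\}$. By Rouch\'e's theorem, for $z'\in U$, the polynomial $P(\cdot,z')$ has exactly one zero $r(z')$ in $\{|z_1|\leq2\delta\}$. This zero satisfies $|r(z')|<\delta$ and is continuous in $z'$. For imaginary $z'$ it is imaginary, since the zeros are then symmetric under $z_1\mapsto-\overline{z_1}$. Any $z'\in U$ is joined to $i\,\im z'$ by a segment in $U$. Lemma~\ref{poles} therefore shows that $(r(z'),z')\notin Z$. Cauchy's formula and \eqref{b1} give
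\begin{equation}\label{b2}
|\Phi(z_1,z')|^2\leq C\int_0^{2\pi}|\tilde g(2\delta e^{i\theta},z')|^2\ud\theta,\qquad |z_1|\leq\delta,\ z'\in U .
\end{equation}

Every $z\in T(D_\delta)$ with $|\im z|>N+\delta$ is covered by \eqref{b1} or \eqref{b2}. Thus $Z\cap T(D_\delta)$ is bounded, and by compactness $Z\cap T(\overline{D_{\delta'}})=\emptyset$ for some $\delta'\in(0,\delta)$. We now apply Plancherel's theorem, in all the variables for \eqref{b1} and in $y$ for \eqref{b2}. It shows that $\|\Phi(a+i\,\cdot)\|_{L^2}$ is bounded for $a\in D_{\delta'}$. The Paley--Wiener theorem gives $\Phi=\tilde h$ in $T(D_{\delta'})$, and taking $a=0$ shows that $h=v$. Hence $D_{\delta'}\subset K$.
\QED

\subsection{Decay of the eigenfunctions}

\begin{lemma}\label{tang}
Let $z=a+i\xi\in\Sigma$, with $a\neq0$. If $\nabla P(z)\in\C a$, then $|a|>1$.
\end{lemma}

\Proof
Note that $\xi\neq0$. Set $S=z\cdot z-1$, so that $\re S=|a|^2-|\xi|^2-1$ and $\nabla P=Se_1+2z_1z$. Let $\pi$ be the orthogonal projection of $\R^d$ onto $a^\perp$. The assumption reads
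\[
S\,\pi e_1+2iz_1\,\pi\xi=0 .
\]
If $\pi e_1=0$, then $\pi\xi=0$ and $z'=0$. The relation $\re P(z)=0$ becomes $|a|^2=1+3|\xi|^2>1$.

If $\pi e_1\neq0$, then $S=i\tau z_1$ for a real $\tau$ such that $\tau\pi e_1+2\pi\xi=0$. The relation $P(z)=0$ becomes $\tau z_1^2=\mu$, so $z_1$ is either real or imaginary. If it is real, then $\re S=0$. If it is imaginary, then $\pi e_1=e_1$, whence $\tau=-2\xi_1$ and $S=2\xi_1^2$. In both cases $|a|^2\geq1+|\xi|^2>1$.
\QED

\begin{lemma}\label{ball}
The closed unit ball is contained in $\mathrm{int}\,K$.
\end{lemma}

\Proof
Let $R$ be the supremum of the radii $r$ such that $B_r\subset K$. Lemmas~\ref{poles} and~\ref{ext}, with $D=\{0\}$, give $R>0$. Suppose $R\leq1$. Since $\overline{B_R}\subset\Omega$, Lemma~\ref{ext} provides a point $z=a+i\xi\in Z$ with $|a|\leq R$. The set $Z$ is open in $\Sigma$ and does not meet $T(B_R)$. Hence $|a|=R$, and $z$ is a local minimum of $|\re z|^2$ on $\Sigma$. Thus $\re(a\cdot\zeta)=0$ for every vector $\zeta$ tangent to $\Sigma$ at $z$. The tangent space is complex, so $a\cdot\zeta=0$ for all these vectors. This means $\nabla P(z)\in\C a$, which contradicts Lemma~\ref{tang}.
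\QED

Larger balls can be tangent to $\Sigma$. We continue instead along the rays that make an angle $\pi/3$ with $e_1$, over which $\Sigma$ turns out to be connected.

\begin{lemma}\label{rays}
We have $e^{sx_1}v\in L^2$ for every $s\geq0$.
\end{lemma}

\Proof
Let $\theta\in\R^{d-1}$ be a unit vector and $\nu=\frac12(1,\sqrt3\,\theta)$. The points with $\re z=s\nu$ can be written
\[
z_1=A+B,\qquad z'=\sqrt3(A-B)\theta+i\eta,\qquad A=\frac s2+i\alpha,\qquad B=i\beta,
\]
where $\alpha,\beta\in\R$ and $\eta\in\R^{d-1}$ is orthogonal to $\theta$. With $\kappa=1+|\eta|^2$, we find
\[
P(z)=(4A^3-\kappa A)+(4B^3-\kappa B)-i\mu .
\]
For $s>0$, the equation $P(z)=0$ is therefore equivalent to
\[
s^2=1+12\alpha^2+|\eta|^2,\qquad 4\beta^3+\kappa\beta=\im(4A^3-\kappa A)-\mu .
\]
These relations determine $s$ and $\beta$ as continuous functions of $(\alpha,\eta)$. Hence, for $s_*\geq1$, the set
\[
\Sigma_*=\{z\in\Sigma:\ \re z=s\nu,\ 0<s\leq s_*\}
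\]
is a continuous image of the solid ellipsoid $12\alpha^2+|\eta|^2\leq s_*^2-1$. It is connected and it contains a point with $s=1$. By Lemma~\ref{ball}, this point is not in $Z$.

Suppose that $s_*=\sup\{s:\ s\nu\in K\}$ is finite. The segment $D=[0,s_*\nu]$ lies in $\Omega$, and Lemma~\ref{poles} shows that $Z$ meets neither $\Sigma_*$ nor $i\R^d$. Lemma~\ref{ext} gives $s_*\nu\in\mathrm{int}\,K$, a contradiction. Thus $K$ contains the rays associated to $\theta$ and to $-\theta$, and we conclude by convexity.
\QED

\subsection{Uniqueness at infinity}

The next statement completes the proof of Theorem~\ref{T1}. It allows $\mu=0$, a case needed later on.

\begin{lemma}\label{uniq}
Assume \eqref{hypV} and let $\mu\in\R$. If $\partial_1\cL v=i\mu v$ and $e^{sx_1}v\in L^2$ for all $s\geq0$, then $v=0$.
\end{lemma}

\Proof
Let $\eta\in\R^{d-1}$ and $\kappa=1+|\eta|^2$, and let $\rho$ be the real solution of $\rho^3+\kappa\rho=-\mu$. The roots of $P(\cdot,i\eta)$ are
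\[
r_0=i\rho,\qquad r_\pm=\pm b-\frac{i\rho}2,\qquad b=\sqrt{\kappa+3\rho^2/4}\geq1 .
\]
We have $z_1/P=\sum_jc_j/(z_1-r_j)$, with
\[
|c_0|=\frac{|\rho|}{3\rho^2+\kappa}\leq1,\qquad |c_\pm|=\frac{|r_\pm|}{2b\,|r_\pm-r_0|}\leq\frac1{2b}.
\]
Fix $s>0$ and set $w=e^{sx_1}v$. Since $b$ is a non constant analytic function of $\eta$, we have $b\neq s$ for almost every $\eta$. For such $\eta$, by \eqref{Phi}, the Fourier transform of $w$ in $y$ is the convolution in $x_1$ of that of $Vw$ with a kernel of modulus at most
\[
\sum_j|c_j|\,e^{-|s-\re r_j|\,|x_1|}\leq k(x_1):=2e^{-s|x_1|/2}+\frac1s .
\]
Indeed, either $s-b\geq s/2$, or $|c_+|\leq1/s$.

Let $h(x_1)=\|w(x_1,\cdot)\|_{L^2(\R^{d-1})}$ and $W(x_1)=Ce^{-\epsilon|x_1|}$. Minkowski's inequality and Plancherel's theorem give $h\leq k\star(Wh)$. As $Wh\in L^1$, the function $h$ is bounded, and then
\[
\|h\|_{L^\infty}\leq\frac{8\|W\|_{L^\infty}+\|W\|_{L^1}}s\,\|h\|_{L^\infty}.
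\]
For large $s$, this forces $h=0$.
\QED

\section{Stability analysis of the solitary waves}\label{Stab}

\subsection{The generalized kernel and the count of the unstable modes}

In this subsection we only assume \eqref{hypV}. Let $\mathscr D$ be the space of the functions which are $O(e^{-b|x|})$ for every $b<1$. If $v\in H^1$ and $\cL v\in\mathscr D$, then $v\in\mathscr D$, by elliptic regularity and the comparison principle. For $w\in\Ker(\cL)$ we can therefore define the \emph{far field}
\[
F_w(\omega)=\int_{\R^d}e^{\omega\cdot x}V(x)w(x)\ud x,\qquad\omega\in\mathbb S^{d-1},
\]
which is an analytic function on the sphere.

\begin{lemma}\label{far}
\begin{itemize}
\item[i)] If $v\in G$, then $v$ and $\cL v$ belong to $\mathscr D$.
\item[ii)] If $w\in\Ker(\cL)\cap\bL^jG$, then $F_w$ is the product of $\omega_1^j$ and an analytic function.
\item[iii)] The map $w\mapsto F_w$ is injective on $\Ker(\cL)$.
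\end{itemize}
\end{lemma}

\Proof
i) By induction, we may assume that $h=\partial_1\cL v$ lies in $\mathscr D$. Its Fourier transform is smooth, and $\hat h/\xi_1\in L^2_{\mathrm{loc}}$. Hence $\hat h=0$ on $\{\xi_1=0\}$, that is, $\int h\ud x_1=0$. Thus $\cL v=\int_{-\infty}^{x_1}h=-\int_{x_1}^{\infty}h$ lies in $\mathscr D$, and so does $v$.

ii) Let $v_0=w$ and $\bL v_{k+1}=v_k$ for $0\leq k<j$. By i), the functions $\widetilde{Vv_k}$ are holomorphic in $T(B_{1+\epsilon})$. In $T(B_1)$, set $S=1-z\cdot z$ and $\Psi_k=S^{k+1}\tilde v_k$. Then
\[
\Psi_0=\widetilde{Vw},\qquad \Psi_k=-z_1\big(\Psi_{k+1}-S^{k+1}\widetilde{Vv_{k+1}}\big).
\]
Suppose that $\Psi_k$ extends holomorphically to $T(B_{1+\epsilon})$. The extension vanishes on $\{z_1=0\}$, by the identity theorem, so $\Psi_{k+1}$ extends too. Hence all the $\Psi_k$ extend. On the unit sphere $S=0$, and we obtain $F_w=(-\omega_1)^j\Psi_j$.

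iii) Let $F_w=0$. Suppose that $e^{b|x|}w\in L^2$ for all $b<R$, with $R\geq1$; this holds for $R=1$. Then $\widetilde{Vw}$ is holomorphic in $T(B_{R+\epsilon})$. The part of the quadric $\{S=0\}$ lying in this tube is
\[
\{a+i\xi:\ a\cdot\xi=0,\ |a|^2=1+|\xi|^2<(R+\epsilon)^2\}.
\]
It is a connected complex manifold, in which $\mathbb S^{d-1}$ is totally real of maximal dimension. So $\widetilde{Vw}$ vanishes on it, and $\tilde w=\widetilde{Vw}/S$ extends holomorphically to $T(B_{R+\epsilon})$. Since $|S|\geq1$ for large $|\im z|$, the Paley--Wiener theorem allows us to replace $R$ by $R+\epsilon$. We iterate, and Lemma~\ref{uniq} with $\mu=0$ gives $w=0$.
\QED

By ii) and iii), the decreasing sequence of spaces $\Ker(\cL)\cap\bL^jG$ is eventually $\{0\}$. Hence $G$ has finite dimension, and the Jordan form of $\bL$ on $G$ yields
\begin{equation}\label{dim}
k_0\leq\dim G-m=\sum_{j\geq1}\dim\big(\Ker(\cL)\cap\bL^jG\big).
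\end{equation}

\noindent{\bf Proof of Theorem~\ref{T2}.}
Theorem~\ref{T1} gives $k_i=0$ in \eqref{LZ}, which is the first claim.

Extend the far fields of a basis of $\Ker(\cL)$ to $0$-homogeneous functions $F_1,\dots,F_m$ on $\R^d\setminus\{0\}$. They are analytic and linearly independent, and they do not depend on the direction $e$. By the generalized Wronskian criterion \cite{BD}, there are multi-indices $\alpha_1,\dots,\alpha_m$, with $|\alpha_k|\leq k-1$, such that $\mathscr W=\det(\partial^{\alpha_k}F_l)$ is not identically zero.

The function $\mathscr W$ vanishes identically on only finitely many hyperplanes $e^\perp$. Otherwise it would vanish on infinitely many lines of almost every $2$-plane through $0$, hence on these planes by analyticity, hence everywhere. For any other $e$, pick $\omega\in e^\perp$ with $\mathscr W(\omega)\neq0$. If $w\in\Ker(\cL)\cap\bL^jG$ and $j\leq m$, then Lemma~\ref{far}-ii) gives $\partial^{\alpha_k}F_w(\omega)=0$ for $k\leq j$. These are $j$ independent conditions on $w$. The sum in \eqref{dim} is thus at most $\sum_{j=1}^m(m-j)=m(m-1)/2$.
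\QED

\subsection{Linearized stability}

From now on, $V=f'(Q)$.

\begin{lemma}\label{transv}
We have $\cT\cap\bL G=\R\,\partial_1Q$. If $Q$ is radial and nondegenerate, then it is regular.
\end{lemma}

\Proof
Suppose that the first claim fails. In view of \eqref{scal}, after an orthogonal change of the variable $y$, there is $v\in G$ such that $h=\cL v$ satisfies $\partial_1h=\partial_2Q$. The function $h$ lies in $\mathscr D$ and is orthogonal to $\Ker(\cL)$. However,
\[
\langle h,x_1\partial_2Q-x_2\partial_1Q\rangle=\langle h,x_1\partial_1h\rangle+\langle\partial_2Q,x_2Q\rangle
=-\frac12\|h\|_{L^2}^2-\frac12\|Q\|_{L^2}^2\neq0 .
\]

If $Q$ is radial and nondegenerate, then $\Ker(\cL)=\cT$. The far field of $\partial_1Q$ is $c\,\omega_1$, and $c\neq0$ by Lemma~\ref{far}-iii). So $\partial_1Q\notin\bL^2G$, and the sum in \eqref{dim} equals $1$.
\QED

\noindent{\bf Proof of Theorem~\ref{T3}.}
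If $Q$ is regular, \eqref{scal} gives $k_0=1$ for $p\leq1+4/d$ and $k_0=0$ otherwise. The value of $N_u$ then follows from Theorem~\ref{T2}. If $Q$ is not regular, there is $v\in G$ with $\bL v\notin\R\,\partial_1Q$, and Lemma~\ref{transv} gives $\bL v\notin\cT$. The image of $e^{t\bL}v=v+t\bL v+\cdots$ in $H^1/\cT$ is then a non constant polynomial.

Let $Q$ change sign. Its positive and negative parts satisfy
\[
\langle\cL Q_\pm,Q_\pm\rangle=-(p-1)\int|Q_\pm|^{p+1}\ud x<0,\qquad\langle\cL Q_+,Q_-\rangle=0 .
\]
Hence $n(\cL)\geq2$, and $Q$ is linearly unstable in both cases of the alternative.

Let $Q$ have constant sign. Then it is radial about a point, $n(\cL)=1$ and $\Ker(\cL)=\cT$ \cite{GNN,Kw,We}, so $Q$ is regular. If $p>1+4/d$, we get $N_u=1$.

If $p<1+4/d$, then $\langle\cL v,v\rangle\geq c\,\mathrm{dist}_{H^1}(v,\cT)^2$ whenever $\langle v,Q\rangle=0$ \cite{We}. Both $\langle\cL v,v\rangle$ and $\langle v,Q\rangle$ are conserved by \eqref{lin}. Any initial datum is the sum of a function orthogonal to $Q$ and a multiple of $\Lambda Q$, and $e^{t\bL}\Lambda Q=\Lambda Q-t\partial_1Q$. Thus $Q$ is linearly stable.

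Finally, let $p=1+4/d$. The range of $\bL$ contains $\partial_1h$ for all $h\in H^2$ orthogonal to $\cT$. If $\zeta\in H^{-1}$ annihilates this range, then $\partial_1\zeta\in\cT$, and $\hat Q(0)\neq0$ forces $\zeta\in\R Q$. As $\langle\Lambda Q,Q\rangle=0$, the function $\Lambda Q$ lies in the closure of the range. If $Q$ were linearly stable, the semigroup induced on $H^1/\cT$ would be bounded, by the Banach--Steinhaus theorem. Its time averages would then tend to $0$ on the class of $\Lambda Q$. But this class is a nonzero fixed point.
\QED

\subsection{Exponential instability}

\noindent{\bf Proof of Theorem~\ref{T4}-i).}
The second claim is contained in Lemma~\ref{transv}. For the first one, we assume $N_u=0$ and seek a contradiction.

On the functions $R(|x|)H(x)$, with $H$ a homogeneous harmonic polynomial of degree $\ell$, the operator $\cL$ acts as a radial operator $\cL_\ell$. Let $n_\ell$ be its number of negative eigenvalues, and let $E$ be the finite set of those $\ell$ for which $\cL_\ell$ has a nontrivial kernel. Each such kernel has dimension one. The centrifugal term increases strictly with $\ell$, so the min-max principle gives
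\begin{equation}\label{nl}
n_\ell\geq\#\{\ell'\in E:\ \ell'>\ell\}.
\end{equation}
The radial derivative of $Q$ provides a zero mode of $\cL_1$, and it changes sign. Hence $n_1\geq1$.

For $\sigma\in\{0,1\}$, let $X_\sigma$ be the subspace of $H^1$ made of the functions $x_2^\sigma h(x_1,|y|)$. The orthogonal projection onto $X_\sigma$ commutes with $\cL$ and $\partial_1$, so \eqref{LZ} and \eqref{dim} hold in $X_\sigma$. We add a subscript $\sigma$ to the objects restricted to this space. It contains one spherical harmonic of each degree $\ell\geq\sigma$. This harmonic is $\omega_2^\sigma C_{\sigma,\ell}(\omega_1)$, where $C_{\sigma,\ell}$ is a Gegenbauer polynomial of degree $\ell-\sigma$ (a Chebyshev polynomial if $d=2$).

By rotation invariance and Lemma~\ref{far}-iii), the far field of a zero mode $R(|x|)H(x)$ is a nonzero multiple of $H$. The relation $F_w=\omega_2^\sigma\pi_w(\omega_1)$ thus identifies $\Ker(\cL)\cap X_\sigma$ with the space of polynomials
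\[
\mathscr P_\sigma=\mathrm{Span}\{C_{\sigma,\ell}:\ \ell\in E,\ \ell\geq\sigma\}.
\]
Let $\mathscr P_\sigma^j$ be the subspace of the polynomials divisible by $t^j$. It contains no nonzero polynomial of degree less than $j$. With Lemma~\ref{far}-ii), we get
\begin{equation}\label{chain}
\dim\big(\Ker(\cL)\cap\bL^jG_\sigma\big)\leq\dim\mathscr P^j_\sigma\leq\#\{\ell\in E:\ \ell\geq\sigma+j\}\leq n_{\sigma+j-1},\qquad j\geq1.
\end{equation}
On the other hand, $N_u=0$ and Theorem~\ref{T1} give $k_{0,\sigma}=\sum_{\ell\geq\sigma}n_\ell$. Comparing with \eqref{dim}, we see that all the inequalities in \eqref{chain} are equalities, for both values of $\sigma$.

Since $n_1\geq1$, equality for $\sigma=0$, $j=2$ shows that $\ell_*=\max E\geq2$. Equality for $\sigma=0$, $j=\ell_*$ shows that $t^{\ell_*}\in\mathscr P_0$. The expansion of $t^{\ell_*}$ has a nonzero coefficient on each of $C_{0,\ell_*},C_{0,\ell_*-2},\dots$, so all these degrees belong to $E$. Hence there is $\sigma\in\{0,1\}$ such that $\sigma,\sigma+2\in E$. For this $\sigma$, we have $t^2\in\mathscr P_\sigma$. Let $w$ be the element of the kernel with $\pi_w=t^2$. It is a combination of zero modes of degrees $\sigma$ and $\sigma+2$, and equality for $j=1$ gives $w=\partial_1h$ with $h\in\mathscr D$.

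The Fourier transform of $w$ has the form $\xi_2^\sigma(\alpha(|\xi|)+\beta(|\xi|)\xi_1^2)$ and vanishes for $\xi_1=0$. Hence $\alpha=0$, and $h=R(r)H(x)$ with $r=|x|$ and $H=x_1x_2^\sigma$. For every $k$,
\[
\partial_kh=\frac{R'}r\Big(x_kH-\frac{r^2\partial_kH}{2\sigma+d}\Big)+\Big(R+\frac{rR'}{2\sigma+d}\Big)\partial_kH .
\]
The two polynomials on the right are harmonic, of degrees $\sigma+2$ and $\sigma$, and both are nonzero for $k=1$. Since $\partial_1h\in\Ker(\cL)$, the two radial factors lie in the kernels of $\cL_{\sigma+2}$ and $\cL_\sigma$. Consequently $\partial_2h\in\Ker(\cL)$ as well, and
\[
\partial_2(V\partial_1h)=\partial_1\partial_2(1-\Delta)h=\partial_1(V\partial_2h).
\]
On an annulus where $Q$ and its radial derivative do not vanish, this reduces to $R\,(x_1\partial_2-x_2\partial_1)H=0$. So $R=0$ on this annulus. By uniqueness for the radial equations, both radial factors vanish identically. Hence $w=0$, a contradiction.
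\QED

\noindent{\bf Proof of Theorem~\ref{T4}-ii).}
We may assume that $Q$ is not radial about any point. Then $\partial_1Q$, $\partial_2Q$ and $x_1\partial_2Q-x_2\partial_1Q$ form a basis of $\Ker(\cL)$. Write $\hat Q(\rho,\theta)$ for the Fourier transform of $Q$ at $\rho\,\omega_\theta$, where $\omega_\theta=(\cos\theta,\sin\theta)$. We claim that, for all but finitely many $\theta\in[0,2\pi)$, the functions $\rho\hat Q(\cdot,\theta)$ and $\partial_\theta\hat Q(\cdot,\theta)$ are linearly independent.

If not, they are dependent for every $\theta$, by analyticity. Expand $\hat Q=\sum_{j\geq k}\rho^jq_j(\theta)$, where $q_j$ is a trigonometric polynomial of degree at most $j$ and $q_k\not\equiv0$. Wherever $q_k\neq0$ we have $\partial_\theta\hat Q=\beta(\theta)\rho\hat Q$, whence $q_k'=0$ and $q_{k+1}'=\beta q_k$. Thus $q_k$ is a nonzero constant and
\[
\hat Q(\rho,\theta)=\phi(\rho)\,e^{\rho B(\theta)},\qquad B=q_{k+1}/q_k .
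\]
It follows that $q_{k+j}$ is a polynomial of degree exactly $j$ in $B$. Hence $j\deg B\leq k+j$ for all $j$, and $\deg B\leq1$. Then $\rho B'(\theta)$ is a linear function of the frequency, so that $x_1\partial_2Q-x_2\partial_1Q\in\cT$. This contradiction proves the claim.

Let $e\perp\omega_\theta$, with $\theta$ not exceptional. The Fourier transform of any element of $\Ker(\cL)\cap\bL G$ vanishes on $\R\omega_\theta$. By the claim, this space reduces to $\R\,e\cdot\nabla Q$. The far field of $e\cdot\nabla Q$ is $-(e\cdot\omega)q(\omega)$, where $q(\omega)=\int e^{\omega\cdot x}f(Q)\ud x$. By Lemma~\ref{far}-iii), the analytic function $q$ has finitely many zeros on the circle. If $q(\omega_\theta)\neq0$, then $e\cdot\nabla Q\notin\bL^2G$ by Lemma~\ref{far}-ii). The sum in \eqref{dim} then equals $1$, and $Q$ is regular.
\QED

\subsection{Orbital instability}

The nonlinearity loses a derivative and has limited smoothness. As in \cite{PW}, we use an exponential weight, which makes the linear flow smoothing. Fix $\epsilon\in(0,1/2]$ such that $|Q|+|Q|^{p-1}\leq Ce^{-\epsilon|x|}$, and set $a=\epsilon/2$. Let $L^2_a$ be the space with norm $\|v\|_a=\|e^{ax_1}v\|_{L^2}$.

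After conjugation by the weight, $\bL_0=\partial_1(1-\Delta)$ becomes a Fourier multiplier with real part
\begin{equation}\label{parab}
-a\big(1-a^2+3\xi_1^2+|\eta|^2\big),\qquad \xi=(\xi_1,\eta).
\end{equation}
Hence, for $t>0$, the operator $e^{t\bL_0}\partial_1V$ is compact on $L^2_a$, is norm continuous in $t$, and has norm $O(t^{-1/2})$. Duhamel's formula then defines the semigroup $e^{t\bL}$ on $L^2_a$, and shows that $M=e^{\bL}$ differs from the strict contraction $e^{\bL_0}$ by a compact operator. So the spectrum of $M$ outside the closed unit disc consists of finitely many eigenvalues of finite multiplicity. Let $\Pi$ be the associated spectral projection. It is real, has finite rank and vanishes on $\Ker(\cL)$.

\begin{lemma}\label{Pi}
If $N_u\geq1$, then $\Pi\neq0$.
\end{lemma}

\Proof
Let $\bL v=\lambda v$, with $v\in H^1\setminus\{0\}$ and $\re\lambda>0$. On $i\R^d$ we have
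\[
\tilde v=\frac{z_1}{\lambda+z_1(1-z\cdot z)}\,\widetilde{Vv}.
\]
For $0\leq\re z_1\leq a$ and imaginary $z'$, the denominator has real part at least $\re\lambda$, by the computation giving \eqref{parab}. In this region the fraction is holomorphic in $z_1$ and bounded. Since $Vv\in L^2\cap L^2_a$, we get $v\in L^2_a$, and $Mv=e^\lambda v$.
\QED

We write a solution of \eqref{ZK} as $u(t,x)=(Q+v(t))(x_1-t,y)$, and set $q=\min(1,p-1)$. The following estimate is proved in Appendix~\ref{App}.

\begin{lemma}\label{weight}
Let $p$ be as in Theorem~\ref{T5}. There exist $\varrho_0,C>0$ with the following property. Let $T\leq1$ and let $u\in C([0,T];H^1)$ be a solution with $v(0)\in L^2_a$ and $\sup_t\|v(t)\|_{H^1}\leq\varrho\leq\varrho_0$. Then, for $0\leq t\leq T$,
\[
\|v(t)\|_a\leq C\|v(0)\|_a,\qquad\|v(t)-e^{t\bL}v(0)\|_a\leq C\varrho^q\|v(0)\|_a .
\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{T5}.}
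We use the classical invariant cone argument, see \cite[Ch.~5]{He}. There are $1<\gamma_0<\gamma_1$ and an equivalent norm on $L^2_a$, with $|v|_*=\max(|\Pi v|_*,|(1-\Pi)v|_*)$, such that
\[
|M\Pi v|_*\geq\gamma_1|\Pi v|_*,\qquad|M(1-\Pi)v|_*\leq\gamma_0|(1-\Pi)v|_* .
\]
Let $\mathscr C=\{v:\ |v|_*=|\Pi v|_*\}$ and $\gamma=(\gamma_0+\gamma_1)/2$. By Lemma~\ref{Pi}, the cone $\mathscr C$ has nonempty interior, so it contains some $\chi\in C^\infty_c\setminus\{0\}$. Fix $\varrho<\min(\varrho_0,\|Q\|_{H^1})$ so small that the error in Lemma~\ref{weight} is at most $\frac{\gamma_1-\gamma_0}2|v(0)|_*$ in the new norm. As long as $\|v\|_{H^1}\leq\varrho$, we have $|v(t)|_*\leq C_1|v(j)|_*$ for $t\in[j,j+1]$, and
\begin{equation}\label{cone}
v(j)\in\mathscr C\quad\Longrightarrow\quad v(j+1)\in\mathscr C\ \text{ and }\ |v(j+1)|_*\geq\gamma|v(j)|_* .
\end{equation}

We need two facts about the orbit. First, if a sequence in $\cO$ converges to $Q$ in $L^2_{\mathrm{loc}}$, its translation parameters are bounded, so it converges in $H^1$. Hence there is $\theta_0>0$ such that
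\begin{equation}\label{pin}
\mathrm{dist}_{H^1}(Q+v,\cO)\leq\theta_0\ \text{ and }\ |v|_*\leq\theta_0\quad\Longrightarrow\quad\|v\|_{H^1}\leq\varrho/2 .
\end{equation}
Second, near $Q$ the orbit is a $C^1$ submanifold of $L^2_a$ whose tangent space lies in $\Ker(\cL)$. Thus $|\Pi(Q^\sharp-Q)|_*=o(|Q^\sharp-Q|_*)$ as $Q^\sharp\in\cO$ tends to $Q$. We fix $0<\theta\leq\theta_0/C_1$ such that
\begin{equation}\label{flat}
Q^\sharp\in\cO\ \text{ and }\ |Q^\sharp-Q|_*\leq C_1\theta\quad\Longrightarrow\quad|\Pi(Q^\sharp-Q)|_*\leq\theta/2 .
\end{equation}

Suppose that the theorem fails for this $\chi$ and $C=2/\ln\gamma$. Then there are $\delta_k\to0$ and solutions on $[0,C|\ln\delta_k|]$, with $v_k(0)=\delta_k\chi$, which stay within distance $1/k$ of $\cO$. Let $k$ be large. As long as $|v_k(j)|_*<\theta$, \eqref{pin} and continuity in $H^1$ show that $\|v_k\|_{H^1}\leq\varrho/2$ on $[j,j+1]$, so \eqref{cone} applies. Hence there is an integer $j_k\leq C|\ln\delta_k|$ such that $w_k=v_k(j_k)$ satisfies
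\[
\theta\leq|\Pi w_k|_*=|w_k|_*\leq C_1\theta,\qquad\|w_k\|_{H^1}\leq\varrho/2 .
\]
The points of $\cO$ within distance $\varrho$ of $Q$ form a compact subset of $H^1$. Along a subsequence, $Q+w_k$ therefore converges in $H^1$ to some $Q^\sharp\in\cO$, and $w_k$ converges weakly in $L^2_a$ to $Q^\sharp-Q$. Since $\Pi$ has finite rank, we obtain $|Q^\sharp-Q|_*\leq C_1\theta$ and $|\Pi(Q^\sharp-Q)|_*\geq\theta$. This contradicts \eqref{flat}.
\QED

\appendix
\section{Proof of Lemma~\ref{weight}}\label{App}

The restriction on $p$ gives $H^1\subset L^{2p}$. By H\"older's inequality, for $0<r\leq p-1$,
\begin{equation}\label{sob}
\big\||v|^rh\big\|_{L^2}\leq\|v\|_{L^{2r+2}}^r\|h\|_{L^{2r+2}}\leq C\varrho^r\|h\|_{H^1}.
\end{equation}
The perturbation solves $\partial_tv=\bL_0v-\partial_1g$, where $g=f(Q+v)-f(Q)\in C([0,T];L^2)$. For $0<\tau\leq1$, the bounded weight $\varphi=e^{2ax_1}/(1+\tau e^{2ax_1})$ satisfies, uniformly in $\tau$,
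\[
0<\varphi'\leq\varphi,\qquad|\varphi''|\leq\varphi',\qquad|\varphi'''|\leq\varphi'/4,\qquad e^{-\epsilon|x|}\varphi\leq C\varphi' .
\]
Mollifying the equation in $x$ and passing to the limit, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi v^2=-\int\varphi'\big(3|\partial_1v|^2+|\nabla_yv|^2+v^2\big)+\int\varphi'''v^2+2\int g\,\partial_1(\varphi v).
\]
In the last term we use
\[
\int f(v)\,\partial_1(\varphi v)=\frac p{p+1}\int\varphi'|v|^{p+1},\qquad|g-f(v)|\leq Ce^{-\epsilon|x|}\big(|v|+|v|^p\big).
\]
Set $I=\int\varphi'(|\nabla v|^2+v^2)$. Then \eqref{sob}, with $h=\sqrt{\varphi'}\,v$, gives
\[
\Big|\int g\,\partial_1(\varphi v)\Big|\leq C\varrho^{p-1}I+C\Big(\int\varphi v^2\Big)^{1/2}I^{1/2}.
\]
For small $\varrho_0$, it follows that $\frac{\mathrm d}{\mathrm dt}\int\varphi v^2+\frac14I\leq C\int\varphi v^2$. We apply Gr\"onwall's lemma and let $\tau\to0$, which yields
\begin{equation}\label{kato}
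\sup_{0\leq t\leq T}\|v(t)\|_a^2+\int_0^T\|e^{ax_1}v\|_{H^1}^2\ud t\leq C\|v(0)\|_a^2 .
\end{equation}

The remainder $N=g-Vv$ satisfies $|N|\leq C(|v|^{1+q}+|v|^p)$. By \eqref{sob}, we get $\|N\|_a\leq C\varrho^q\|e^{ax_1}v\|_{H^1}$. The difference $w=v-e^{t\bL}v(0)$ vanishes at $t=0$ and solves $\partial_tw=\bL_0w-\partial_1(Vw+N)$. We take the Fourier transform of $e^{ax_1}w$ and use \eqref{parab} to absorb the derivative. This gives
\[
\|w(t)\|_a^2\leq C\int_0^t\big(\|w\|_a^2+\|N\|_a^2\big)\ud s .
\]
Gr\"onwall's lemma and \eqref{kato} give the second estimate.
\QED

\end{document}
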